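\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Baum}{Baum}

\begin{document}

\title[Commuting conjugates and Oliver's conjecture]{Commuting conjugates,
quadratic offenders, and Oliver's $p$-group conjecture}
\author{Claude}
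\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite $p$-group, $p$ odd. Lynd proved that the Oliver subgroup
$\X(S)$ contains the Thompson subgroup $J_e(S)$ when $S/\X(S)$ has class at
most $\log_2(p-2)+1$. We give a short proof from the definitions, using the
normalizer condition and the binomial theorem. Lynd's argument depended on his
theorem that F-modules for $p$-groups have $2$-subnormal quadratic offenders
when $p \geq 5$. We also give a direct proof of that theorem, by linear
algebra, in a stronger form: for every odd $p$, some quadratic offender is
normalized by all quadratic elements.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $S$ a finite $p$-group. In his work on classifying
spaces, Oliver \cite{Oliver} introduced a characteristic subgroup $\X(S)$, and
conjectured that it contains the subgroup $J_e(S)$ generated by the elementary
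abelian subgroups of largest order. His aim was to show that a saturated fusion
system on $S$ has a unique centric linking system. Chermak \cite{Chermak} later
reached that conclusion by other means, leaving the conjecture as a problem
about $p$-groups.

The purpose of this note is to simplify the proofs of the results of Lynd
\cite{Lynd} on this problem. The principal one is the following.

\begin{mainthm}[Lynd]\label{main}
Let $S$ be a finite $p$-group, $p$ odd, and let $c$ be the nilpotence class of
$S/\X(S)$. If $c \leq \log_2(p-2)+1$, then $J_e(S) \leq \X(S)$.
\end{mainthm}

By the reformulation of Green, H\'ethelyi, and Lilienthal \cite{GHL}, the task
is to pass from a quadratic element of a linear $p$-group $G$ to a central
element whose minimum polynomial has degree less than $p$. Lynd does this inside
a normal abelian subgroup generated by quadratic elements, which he obtains by
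adapting a Lie ring argument of Glauberman \cite{Glauberman}. The ``last
quadratics'' of Green, H\'ethelyi, and Mazza \cite[Section~8]{GHM} also supply
such a subgroup. Recently Duan and An \cite{DuanAn} proved the conjecture under
the much weaker hypothesis $c \leq p+2$, a range which we do not recover here.
The shortest route to Theorem~\ref{main} in their paper is
\cite[Theorem~3.10]{DuanAn}. It uses the normalizer condition, truncated
logarithms, and polynomial interpolation to produce commutators which are again
quadratic.

Our proof needs neither a normal abelian subgroup nor quadratic commutators. A
noncentral element $z$ of a $p$-group commutes with some conjugate
$z^x \neq z$, and then the minimum polynomial of $z^{-1}z^x$ has less than twice
the degree of that of $z$. Repeating this step at most $c-1$ times proves the
theorem. The choice of $x$ is the one made in \cite[Theorem~2.5]{DuanAn}, and
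the degree estimate is a case of \cite[Lemma~5.3]{Lynd}. What we observe is
that these two steps suffice, provided $x$ is chosen afresh each time.

Although it is no longer needed for Theorem~\ref{main}, Lynd's theorem on
offenders has its own interest, and it too has a short proof.

\begin{mainthm}\label{offender}
Let $p$ be odd and let $V$ be an F-module for a finite $p$-group $G$. Then $G$
has a quadratic offender $E$ which is normalized by every quadratic element of
$G$. In particular, $E$ is normal in its normal closure in $G$.
\end{mainthm}

For $p \geq 5$ the last assertion is \cite[Theorem~3]{Lynd}. We have not found
the first assertion, or the case $p=3$ of the last, in the literature. The
strategy of replacing an extremal object by one lying lower in a central series
is that of Thompson \cite{Thompson}, Glauberman, and Lynd. We apply it to
subspaces of $V$ instead of abelian subgroups of $V \rtimes G$. This removes
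the Lazard correspondence, the imported results of \cite{Glauberman}, the
product subgroups, and the induction on $|G|$ from the proof in \cite{Lynd}.

Lynd's remaining theorem concerns the Baumann subgroup
$\Baum(G) = C_G(\Omega_1Z(J_e(G)))$ and the subgroups $\X_k(S)$ defined below.
His deduction of it from the offender theorem now works for $p=3$ as well.

\begin{mainthm}\label{baum}
Let $S$ be a finite $p$-group and $3 \leq k \leq p$. If $G = S/\X_k(S)$
satisfies $\Baum(G) = G$, then $J_e(S) \leq \X_k(S)$.
\end{mainthm}

Section~\ref{prelim} recalls the standard reduction to modules, with proofs.
Theorem~\ref{main} is proved in Section~\ref{conjugates}, and nothing after
that section is needed for it. Sections~\ref{offenders} and \ref{baumann}
contain the proofs of Theorems~\ref{offender} and \ref{baum}.

\section{Definitions and preliminaries}\label{prelim}

Throughout, $p$ is an odd prime, groups are finite, and modules are
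finite-dimensional right modules over $\F_p$. Maps are composed from left to
right. We write $[x,y] = x^{-1}x^y$ in a group and $[v,g] = v(g-1)$ in a module.
Commutators are left-normed, and $[A,B;\,n]$ is $[A,B,\dots,B]$ with $n$ copies
of $B$. The lower central series of $G$ is $G = \gamma_1(G) \geq \gamma_2(G)
\geq \cdots$. A group acting faithfully on $V$ is regarded as a subset of
$\End(V)$.

\begin{definition}
Let $S$ be a $p$-group and $3 \leq k \leq p$. Consider chains
$1 = Q_0 \leq \cdots \leq Q_n$ of normal subgroups of $S$ satisfying
\[
[\Omega_1(C_S(Q_{i-1})),Q_i;\,k-1] = 1 \qquad (1 \leq i \leq n).
\]
The largest subgroup which occurs as $Q_n$ is denoted $\X_k(S)$. The
\emph{Oliver subgroup} is $\X(S) = \X_p(S)$.
\end{definition}

\begin{definition}
Let the $p$-group $G$ act faithfully on $V$. An element $g \neq 1$ is
\emph{quadratic} if $(g-1)^2 = 0$. An \emph{offender} is an elementary abelian
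subgroup $E \neq 1$ with $|E||C_V(E)| \geq |V|$, and it is \emph{quadratic} if
$[V,E,E] = 0$. If $G$ has an offender, then $V$ is an \emph{F-module}.
\end{definition}

The next three lemmas are known. The first two are the reduction of
\cite{Oliver} and \cite{GHL}, and the third is a form of Thompson's Replacement
Theorem \cite{Thompson}.

\begin{lem}\label{center}
Set $X = \X_k(S)$, $G = S/X$, and $V = \Omega_1Z(X)$. Then $(z-1)^{k-1} \neq 0$
on $V$ whenever $1 \neq z \in Z(G)$. In particular, $C_S(V) = X$.
\end{lem}
\begin{proof}
Put $C = C_S(X)$. If $1 \neq z = sX \in Z(G)$, then $Q = X\langle s \rangle$ is
normal in $S$, so the maximality of $X$ gives
\begin{equation}\label{max}
[\Omega_1(C),Q;\,k-1] \neq 1.
\end{equation}
If $C \nleq X$, then $CX/X$ meets $Z(G)$ nontrivially, and we may take
$s \in C$. But then $[C,Q] \leq C \cap X$ is centralized by both $X$ and $s$,
contrary to \eqref{max}. Hence $\Omega_1(C) = V$, and \eqref{max} says that
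$V(z-1)^{k-1} \neq 0$. The normal subgroup $C_G(V)$ therefore meets $Z(G)$
trivially, so it is trivial.
\end{proof}

\begin{lem}\label{Fmodule}
Let $V$ be a normal elementary abelian subgroup of a $p$-group $S$. If
$J_e(S) \nleq C_S(V)$, then $V$ is an F-module for $S/C_S(V)$.
\end{lem}
\begin{proof}
Take an elementary abelian $A \leq S$ of largest order with $B = C_A(V) < A$.
As $BV$ is elementary abelian,
\[
|A| \geq |B||V|/|B \cap V| \geq |B||V|/|C_V(A)|.
\]
Thus the image of $A$ in $S/C_S(V)$ is an offender.
\end{proof}

\begin{lem}\label{quadratic}
An offender $E$ which is minimal under inclusion is quadratic.
\end{lem}
\begin{proof}
Put $C = C_V(E)$, fix $v \in V$, and let $Y$ be the span of $C$ and the vectors
$[v,e]$ with $e \in E$. Then $Y \neq V$, since otherwise
$[V,E] = [V,E,E]$, which forces $[V,E]=0$. Let $F$ be the stabilizer in $E$ of
the coset $v+C$. The orbit of this coset lies in $(v+Y)/C$, so
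$|E:F| \leq |Y:C|$. Also $F$ centralizes $Y$, because $[v,e,f] = [v,f,e] = 0$
for $e \in E$ and $f \in F$. Now $|F||Y| \geq |E||C| \geq |V|$ shows that $F$ is
nontrivial and an offender. So $F = E$. As $v$ was arbitrary, $[V,E] \leq C$.
\end{proof}

\section{Commuting conjugates}\label{conjugates}

The proof of Theorem~\ref{main} consists of repeating the following step.

\begin{lem}\label{doubling}
Let the $p$-group $G$ act faithfully on $V$, and let $z \in G - Z(G)$ satisfy
$(z-1)^{m+1} = 0$. Then there is $x \in G$ with $[z,x] \neq 1$ and
$([z,x]-1)^{2m+1} = 0$.
\end{lem}
\begin{proof}
The proper subgroup $C = C_G(z)$ is normalized by some $x \notin C$. Then
$z^x \neq z$, and $z^x \in C$ commutes with $z$. Write
\[
[z,x]-1 = z^{-1}\bigl((z^x-1)-(z-1)\bigr).
\]
In the binomial expansion of the $(2m+1)$st power, every term is a multiple of
$(z^x-1)^{m+1} = 0$ or of $(z-1)^{m+1} = 0$.
\end{proof}

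\begin{named}{Theorem \ref{main}}
Let $S$ be a finite $p$-group, $p$ odd, and let $c$ be the nilpotence class of
$S/\X(S)$. If $c \leq \log_2(p-2)+1$, then $J_e(S) \leq \X(S)$.
\end{named}
\begin{proof}
Assume $J_e(S) \nleq \X(S)$. By Lemmas~\ref{center}--\ref{quadratic}, the group
$G = S/\X(S)$ acts faithfully on $V = \Omega_1Z(\X(S))$ and has a quadratic
element. So for $i = 0$ there is an element $z$ with
\[
1 \neq z \in \gamma_{i+1}(G) \qquad\text{and}\qquad (z-1)^{2^i+1} = 0.
\]
Take the largest $i$ for which such a $z$ exists. Then $z \in Z(G)$ by
Lemma~\ref{doubling}. Moreover $i \leq c-1$, so $2^i+1 \leq p-1$ and
$(z-1)^{p-1} = 0$. This contradicts Lemma~\ref{center}.
\end{proof}

\section{Offenders}\label{offenders}

We begin with an operation on subspaces. It gives the limit of $Y(1+t\beta)$ as
$t \to \infty$, in the spirit of Alperin and Glauberman \cite{AG}, but we need
only the explicit formula.

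\begin{lem}\label{star}
Let $\beta$ be an endomorphism of a vector space with $\beta^2 = 0$. For a
subspace $Y$, set
\[
Y_0 = \{y \in Y \mid y\beta \in Y\} \qquad\text{and}\qquad Y^* = Y_0 + Y\beta.
\]
Then $Y \cap Y^* = Y_0$, and $\beta$ induces an isomorphism
$Y/Y_0 \to Y^*/Y_0$. In particular, $\dim Y^* = \dim Y$.
\end{lem}
\begin{proof}
As $\beta^2=0$, we have $Y \cap Y\beta \leq Y_0$, whence $Y \cap Y^* = Y_0$.
The map $y \mapsto y\beta + Y_0$ from $Y$ to $Y^*/Y_0$ is onto, and its kernel
is $Y_0$ by the equality just proved.
\end{proof}

For the rest of the section, $G$ is a $p$-group acting faithfully on $V$. For a
subspace $U$ of $V$, define
\[
E(U) = \{g \in G \mid [V,g] \leq U \text{ and } [U,g] = 0\}.
\]
If $g,h \in E(U)$, then $(g-1)(h-1) = 0$, so $gh-1 = (g-1)+(h-1)$. Thus $E(U)$
is an elementary abelian subgroup, and $[V,E(U),E(U)] = 0$. It is normalized by
the stabilizer of $U$ in $G$.

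The following lemma takes the place of Glauberman's replacement theorem
\cite[Theorem~1]{Glauberman}. The operator $\sigma+\nu$ in its proof
corresponds to his derivation of cube zero.

\begin{lem}\label{replace}
Let $b = 1+\beta \in G$ be quadratic, and let $U$ be a subspace such that $Ub$
is $E(U)$-invariant. Form $U^*$ with respect to $\beta$. Then
$|E(U^*)| \geq |E(U)|$.
\end{lem}
\begin{proof}
Set $Q = U \cap Ub = U_0$ and $P = U+Ub = U+U\beta$. Both are $b$-invariant. By
Lemma~\ref{star},
\begin{equation}\label{split}
P/Q = U/Q \oplus U^*/Q,
\end{equation}
and $U^*/Q$ is both the kernel and the image of $\beta$ on $P/Q$.

Let $N$ be the subgroup of $G$ acting trivially on each factor of the chain
$0 \leq Q \leq P \leq V$. It is normalized by $b$. It contains $E(U)$, since
$[P,E(U)] = [Ub,E(U)] \leq U \cap Ub$ by hypothesis. Sending $g \in N$ to the
pair of maps induced by $g-1$ gives a homomorphism
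\[
\varphi\colon N \longrightarrow H = \Hom(V/P,P/Q) \oplus \Hom(P/Q,Q).
\]
Let $L$ be its image, a subspace of $H$. For $Q \leq Y \leq P$, put
\[
H(Y) = \{(f,f') \in H \mid \im f \leq Y/Q \leq \ker f'\}.
\]
Then $\varphi^{-1}(H(Y)) = N \cap E(Y)$. So it is enough to show that the
dimension of $L \cap H(U^*)$ is at least that of $D = L \cap H(U)$.

Define operators $\sigma$ and $\nu$ on $H$ by
\[
(f,f')\sigma = (f\beta,\,-\beta f'), \qquad (f,f')\nu = (-\beta f,\,f'\beta).
\]
Here $\sigma$ uses the action of $\beta$ on $P/Q$, while $\nu$ uses its action
on $V/P$ and on $Q$. Clearly $\nu$ preserves $H(U)$. By \eqref{split} and the
description of the kernel and image of $\beta$, the operator $\sigma$ maps
$H(U)$ injectively into $H(U^*)$.

The two operators commute and have square zero, and conjugation by $b^{\pm 1}$
acts on $H$ as $1 \pm (\sigma+\nu) + \sigma\nu$. Both of these maps preserve
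$L$. Since $p$ is odd, so do $\sigma+\nu$ and $\sigma\nu$.

Now form $D^* = D_0 + D\nu \leq H(U)$ with respect to $\nu$. We have
$D\nu\sigma \leq L$, and for $d \in D_0$ we have
$d\sigma = d(\sigma+\nu) - d\nu \in L$. Therefore
$D^*\sigma \leq L \cap H(U^*)$. Finally, $\dim D^*\sigma = \dim D^* = \dim D$ by
Lemma~\ref{star}.
\end{proof}

\begin{named}{Theorem \ref{offender}}
Let $p$ be odd and let $V$ be an F-module for a finite $p$-group $G$. Then $G$
has a quadratic offender $E$ which is normalized by every quadratic element of
$G$. In particular, $E$ is normal in its normal closure in $G$.
\end{named}
\begin{proof}
Call a subspace $U \neq V$ \emph{admissible} if $|E(U)||U| \geq |V|$. In that
case $E(U)$ is a quadratic offender. Admissible subspaces exist: take $C_V(F)$
for a quadratic offender $F$, as provided by Lemma~\ref{quadratic}. Fix a chain
$0 = V_0 < \cdots < V_n = V$ with $[V_i,G] \leq V_{i-1}$, and choose an
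admissible $U$ for which
\[
\bigl(\dim(U \cap V_1),\dots,\dim(U \cap V_n)\bigr)
\]
is lexicographically largest. Let $K$ be the stabilizer of $U$ in $G$, and let
$R$ be generated by the quadratic elements of $K$. Note that $E(U) \leq R$.

We claim that every quadratic element $b$ of $N_G(R)$ lies in $K$. Suppose
$b = 1+\beta$ does not. Since $E(U) \leq R = R^b \leq K^b$, the subspace $Ub$ is
$E(U)$-invariant. So $U^*$ is admissible by Lemmas~\ref{star} and
\ref{replace}. As $b \notin K$, we have $U_0 \neq U$. Let $i$ be least such that
$U \cap V_i$ contains a vector $u \notin U_0$. Then
$U \cap V_j \leq U^* \cap V_j$ for all $j < i$. The inclusion is strict for
$j = i-1$, because $u\beta$ lies in $U^* \cap V_{i-1}$ but not in $U$. This
contradicts the choice of $U$ and proves the claim.

Thus $R$ is generated by the quadratic elements of $N_G(R)$, so it is
normalized by $N_G(N_G(R))$. Hence $N_G(R)$ is self-normalizing, and
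$N_G(R) = G$. By the claim, all quadratic elements of $G$ lie in $K$, and so
normalize $E = E(U)$. The normal closure of $E$ is generated by quadratic
elements, which gives the last assertion.
\end{proof}

\section{The Baumann subgroup}\label{baumann}

The argument here follows \cite[Section~5]{Lynd}. It includes a short proof of
the case of \cite[Lemma~4.1]{GHL} used there.

\begin{named}{Theorem \ref{baum}}
Let $S$ be a finite $p$-group and $3 \leq k \leq p$. If $G = S/\X_k(S)$
satisfies $\Baum(G) = G$, then $J_e(S) \leq \X_k(S)$.
\end{named}
\begin{proof}
Otherwise $V = \Omega_1Z(\X_k(S))$ is an F-module for $G$, by
Lemmas~\ref{center} and \ref{Fmodule}. Let $R$ be the normal subgroup generated
by all quadratic elements of $G$. The offender of Theorem~\ref{offender} is
normal in $R$, so $Z(R)$ contains a quadratic element. Choose one, $a$, in
$\gamma_i(G)$ with $i$ as large as possible. It has order $p$, so
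$W = \langle a^G \rangle \leq Z(R)$ is elementary abelian.

Suppose $[W,J_e(G)] \neq 1$. Lemmas~\ref{Fmodule} and \ref{quadratic}, applied
to $W$, give $x \in G$ with $[W,x] \neq 1 = [W,x,x]$. Replacing $a$ by a
conjugate, we may assume $d = [a,x] \neq 1$. Then $a^{x^{\pm 1}} = ad^{\pm 1}$,
so $a$, $ad$, and $ad^{-1}$ are quadratic. An element $g \neq 1$ is quadratic
exactly when $g+g^{-1} = 2$. Therefore
\[
2(d+d^{-1}) = (a+a^{-1})(d+d^{-1})
= (ad + a^{-1}d^{-1}) + (ad^{-1}+a^{-1}d) = 4.
\]
So $d$ is a quadratic element of $Z(R) \cap \gamma_{i+1}(G)$, contrary to the
choice of $i$.

Hence $W$ centralizes every elementary abelian subgroup of $G$ of largest
order, and so lies in each of them. It follows that
$a \in \Omega_1Z(J_e(G)) \leq Z(G)$, the inclusion holding because
$\Baum(G) = G$. As $k \geq 3$, this contradicts Lemma~\ref{center}.
\end{proof}

\begin{thebibliography}{GHM11}

\bibitem[AG98]{AG}
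J.~L. Alperin and G.~Glauberman, \emph{Limits of abelian subgroups of finite
$p$-groups}, J. Algebra \textbf{203} (1998), 533--566.

\bibitem[Che13]{Chermak}
A.~Chermak, \emph{Fusion systems and localities}, Acta Math. \textbf{211}
(2013), 47--139.

\bibitem[DA26]{DuanAn}
J.~Duan and L.~An, \emph{Quadratic elements in finite $p$-groups and
applications to Oliver's $p$-group conjecture}, preprint (2026),
arXiv:2611.15156.

\bibitem[Gla97]{Glauberman}
G.~Glauberman, \emph{Large abelian subgroups of finite $p$-groups}, J. Algebra
\textbf{196} (1997), 301--338.

\bibitem[GHL08]{GHL}
D.~J. Green, L.~H\'ethelyi, and M.~Lilienthal, \emph{On Oliver's $p$-group
conjecture}, Algebra Number Theory \textbf{2} (2008), 969--977.

\bibitem[GHM11]{GHM}
D.~J. Green, L.~H\'ethelyi, and N.~Mazza, \emph{On a strong form of Oliver's
$p$-group conjecture}, J. Algebra \textbf{342} (2011), 1--15.

\bibitem[Lyn13]{Lynd}
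J.~Lynd, \emph{$2$-subnormal quadratic offenders and Oliver's $p$-group
conjecture}, Proc. Edinb. Math. Soc. (2) \textbf{56} (2013), 211--222.
Numbering as in arXiv:1112.1467.

\bibitem[Oli04]{Oliver}
B.~Oliver, \emph{Equivalences of classifying spaces completed at odd primes},
Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 321--347.

\bibitem[Tho69]{Thompson}
J.~G. Thompson, \emph{A replacement theorem for $p$-groups and a conjecture},
J. Algebra \textbf{13} (1969), 149--151.

\end{thebibliography}

\end{document}
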